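# An explicit formula for bi-Lipschitz equivalent cones with different degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernandes, Jelonek and Sampaio proved that in every dimension at least 3 there are infinitely many complex algebraic cones with isolated singularities that are semialgebraically bi-Lipschitz equivalent but have pairwise different degrees. Their proof uses the classification of sphere bundles, Kirby–Siebenmann smoothing theory and Nash approximation. We prove the theorem, for the same cones, by writing down the homeomorphisms and their inverses. Checking them takes a $2\times2$ linear computation and the mean value inequality. We also determine exactly which of these cones are equivalent.

## 1. Introduction

Call two semialgebraic sets *equivalent*, written $X\sim Y$, if there is a semialgebraic bijection $X\to Y$ that is bi-Lipschitz for the Euclidean (outer) distances.

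For $k\ge1$ and $n\ge2$, let $X_{k,n}$ be the image of $\mathbb P^1\times\mathbb P^{n-1}$ under the Segre–Veronese embedding
$$([s:t],[w])\longmapsto[\,w_i\,s^{k-j}t^j\,]_{1\le i\le n,\ 0\le j\le k}.$$
Let $C_{k,n}\subset\mathbb C^{n(k+1)}$ be the affine cone over $X_{k,n}$.

### Known results

The degree of a complex cone is its multiplicity at the vertex. Multiplicity is a bi-Lipschitz invariant of complex analytic germs of dimension at most 2; see Fernández de Bobadilla, Fernandes and Sampaio [1].

Birbrair, Fernandes, Sampaio and Verbitsky [2] showed that this fails from dimension 3 on, using the Smale–Barden classification of simply connected 5-manifolds. Their examples have isolated singularities only in dimension 3. Isolated examples in every dimension at least 3 come from the following theorem.

**Theorem (Fernandes–Jelonek–Sampaio [3, Theorem 3.1]).** *Fix $n\ge2$. The varieties $X_{k,n}$ have pairwise different degrees, and infinitely many of the cones $C_{k,n}$ are equivalent to one another.*

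The proof in [3] has four stages.

1. By theorems of Ehresmann and Steenrod, the links are sphere bundles over $S^2$ of at most two topological types.
2. By Kirby–Siebenmann, each type has finitely many smooth structures. Hence infinitely many of the links are diffeomorphic.
3. By Nash approximation, the diffeomorphisms can be taken semialgebraic.
4. These diffeomorphisms are extended radially to the cones.

This argument does not exhibit a map or say which cones are equivalent. The second stage could be avoided by classifying smooth vector bundles over $S^2$, but bundle theory and Nash approximation would remain. I know of no other proof in the literature. The recent paper [4] still cites [2] and [3] for the failure of invariance.

### What is new

We prove the following stronger statement using no algebraic or differential topology and no approximation theorem.

**Theorem A.** *Let $n\ge2$. The cone $C_{k,n}$ has dimension $n+1$ and degree $kn$, and its only singular point is $0$. Moreover,*
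$$C_{k,n}\sim C_{l,n}\qquad\text{whenever}\qquad kn\equiv ln \pmod 2 .$$
*The equivalence and its inverse fix $0$, and elsewhere they are given by explicit real rational functions without poles on the punctured cones.*

In particular, $C_{1,n},C_{3,n},C_{5,n},\dots$ are all equivalent, which gives the theorem of [3].

The idea is to work with the cones over all smooth rational normal scrolls. In this larger family, a single formula changes the degree by 2. Section 2 recalls the scrolls and Section 3 proves Theorem A; both are self-contained. Section 4, which the proof does not need, shows that the parity condition is necessary and recovers [3, Corollary 3.2]. The separate results of [3] on complete intersections and real cones are not treated here.

The linear substitution we use is multiplication by a quaternion. Such substitutions are a known way to trivialize $S^3$-bundles over $S^2$. In particular, Evslin and Kuperstein [5, 6] used $SU(2)$ matrices to identify the link of $C_{1,2}$, and related 5-manifolds, explicitly with $S^2\times S^3$. Here the substitution serves as a step between scrolls of any dimension, and we express it by Lipschitz maps of the ambient spaces.

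## 2. Cones over scrolls

For $z=(s,t)\in\mathbb C^2$ put $\nu_k(z)=(s^k,s^{k-1}t,\dots,t^k)$, with $\nu_0=1$. Let $a=(a_1,\dots,a_n)$ be a tuple of positive integers, where $n\ge2$. Put
$$|a|=a_1+\dots+a_n,\qquad E_a=\mathbb C^{a_1+1}\times\dots\times\mathbb C^{a_n+1}.$$
We call the $n$ components of a point of $E_a$ its *blocks*. Define
$$P_a(z,w)=\bigl(w_1\nu_{a_1}(z),\dots,w_n\nu_{a_n}(z)\bigr),\qquad C(a)=P_a(\mathbb C^2\times\mathbb C^n)\subset E_a .$$
Then $C_{k,n}=C(k,\dots,k)$. A rescaling of $z$ can be absorbed into $w$, so
$$C(a)=P_a(S^3\times\mathbb C^n),\qquad S^3=\{|s|^2+|t|^2=1\}.$$
For $z\in S^3$, we have $P_a(z,w)=0$ if and only if $w=0$.

For $p\in E_a$, let $A(p)\in\mathbb C^{|a|}$ be obtained by deleting the last entry of every block. Let $B(p)\in\mathbb C^{|a|}$ be obtained by deleting the first entry of every block. At $p=P_a(z,w)$ we have
$$A(p)=s\,\xi,\qquad B(p)=t\,\xi,\qquad\text{where }\ \xi=\bigl(w_i\nu_{a_i-1}(z)\bigr)_{i=1}^n. \tag{1}$$

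The next lemma is classical (see [7]). We include a proof for completeness.

**Lemma 1.** *$C(a)$ is an irreducible algebraic cone of dimension $n+1$ and degree $|a|$. Its only singular point is $0$.*

*Proof.* For $z\ne0$, all blocks of $p$ are multiples of the corresponding $\nu_{a_i}(z)$ if and only if $tA(p)=sB(p)$. So $C(a)$ is the algebraic cone on which $A$ and $B$ are linearly dependent. It is irreducible because it is a polynomial image of $\mathbb C^{n+2}$.

A nonzero point of $C(a)$ has a block whose first or last entry is nonzero. Where the first entry of block $i$ is nonzero, the map $(t,w)\mapsto P_a((1,t),w)$, with $w_i\neq0$, is a chart. Its inverse reads off $w$ as the first entries of the blocks, and $t$ as the second entry of block $i$ divided by the first. Last entries are treated symmetrically. Thus $C(a)\setminus\{0\}$ is smooth of dimension $n+1$.

The monomials of degree $r$ on $E_a$ pull back under $P_a$ to exactly the monomials $w^\alpha s^et^f$ with $|\alpha|=r$ and $e+f=\sum\alpha_ia_i$. The average of each $\alpha_i$ over $|\alpha|=r$ is $r/n$. Hence the Hilbert function of $C(a)$ is
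$$\sum_{|\alpha|=r}\Bigl(1+\sum_i\alpha_ia_i\Bigr)=\Bigl(1+\frac{|a|\,r}{n}\Bigr)\binom{r+n-1}{n-1}=|a|\,\frac{r^n}{n!}+O(r^{n-1}).$$
So the degree is $|a|$. Since $|a|>1$, the vertex is singular. ∎

## 3. Proof of Theorem A

**Lemma 2.** *Suppose $f:\mathbb R^N\to\mathbb R^M$ is $C^1$ away from $0$ and $f(\lambda p)=\lambda f(p)$ for all $\lambda\ge0$. Then $f$ is Lipschitz.*

*Proof.* By homogeneity, $f$ is continuous at $0$ and $Df(\lambda p)=Df(p)$ for $\lambda>0$. So $\|Df\|$ is bounded by its maximum on the unit sphere. Apply the mean value inequality to each segment, cutting it in two if it passes through $0$. ∎

**Proposition 3.** *Let $a=(k,l,a_3,\dots,a_n)$ and $b=(k+1,l+1,a_3,\dots,a_n)$ be tuples of positive integers. Then $C(b)\sim C(a)$.*

*Proof.* Put $m=k+l+1$.

**Step 1: the maps.** On each of $E_a\setminus\{0\}$ and $E_b\setminus\{0\}$ define
$$\sigma=\frac{\sum_jA_j\overline{B_j}}{\|A\|^2+\|B\|^2},\qquad \tau=\frac{\|B\|^2}{\|A\|^2+\|B\|^2},\qquad \Delta=1-\tau+\tau^m .$$
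Every coordinate occurs in $A$ or in $B$, so the denominators are positive. Also $\Delta>0$, because $0\le\tau\le1$. All three functions are unchanged by scaling the point.

Define $F:E_b\to E_a$ and $G:E_a\to E_b$ as follows. Both send $0$ to $0$ and leave blocks $3,\dots,n$ unchanged. The map $F$ replaces the first two blocks $x=(x_0,\dots,x_{k+1})$ and $y=(y_0,\dots,y_{l+1})$ by
$$\begin{aligned}
x'&=(x_0,\dots,x_k)+\overline{y_{l+1}}\;\nu_k(\sigma,\tau),\\
y'&=(y_0,\dots,y_l)-\overline{x_{k+1}}\;\nu_l(\sigma,\tau).
\end{aligned}\tag{2}$$
The map $G$ replaces the first two blocks $x'=(x'_0,\dots,x'_k)$ and $y'=(y'_0,\dots,y'_l)$ by
$$\begin{aligned}
x&=\Delta^{-1}\Bigl[\bigl((1-\tau)x',\ \bar\sigma x'_k\bigr)-\overline{y'_l}\;\nu_{k+1}(\sigma,\tau)\Bigr],\\
y&=\Delta^{-1}\Bigl[\bigl((1-\tau)y',\ \bar\sigma y'_l\bigr)+\overline{x'_k}\;\nu_{l+1}(\sigma,\tau)\Bigr].
\end{aligned}\tag{3}$$
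In each case $\sigma,\tau,\Delta$ are evaluated at the point being mapped.

Both maps are real rational without poles away from $0$, so they are semialgebraic. Both are positively homogeneous of degree one, so they are Lipschitz by Lemma 2. It remains to show that they restrict to mutually inverse maps between the cones.

**Step 2: a linear substitution.** Fix $z=(s,t)\in S^3$. For $(u,v)\in\mathbb C^2$ put
$$u'=su+\bar t^{\,m}\bar v,\qquad v'=sv-\bar t^{\,m}\bar u. \tag{4}$$
Let $\delta=|s|^2+|t|^{2m}>0$. On expanding, the cross terms cancel and we get
$$\delta u=\bar s\,u'-\bar t^{\,m}\,\overline{v'},\qquad \delta v=\bar s\,v'+\bar t^{\,m}\,\overline{u'}. \tag{5}$$
So (4) is an injective, hence bijective, real-linear map of $\mathbb C^2$. Consider the points
$$p=P_b\bigl(z,(u,v,w_3,\dots,w_n)\bigr),\qquad q=P_a\bigl(z,(u',v',w_3,\dots,w_n)\bigr).$$
As $z,u,v,w_3,\dots,w_n$ vary, $p$ runs over all of $C(b)$ and $q$ runs over all of $C(a)$. It therefore suffices to prove that $F(p)=q$ and $G(q)=p$. Since $p=0$ if and only if $q=0$, we may assume that both are nonzero.

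**Step 3: the check.** By (1), at both $p$ and $q$ we have $\sigma=s\bar t$ and $\tau=t\bar t$. Hence
$$1-\tau=|s|^2,\qquad \Delta=\delta,\qquad \nu_j(\sigma,\tau)=\bar t^{\,j}\nu_j(z).$$
Note also that $\nu_{j+1}(z)=(s\,\nu_j(z),\,t^{j+1})$.

The first two blocks of $p$ are $u\,\nu_{k+1}(z)$ and $v\,\nu_{l+1}(z)$. By (2) and (4), those of $F(p)$ are
$$\begin{aligned}
su\,\nu_k(z)+\bar v\,\bar t^{\,l+1}\,\bar t^{\,k}\,\nu_k(z)&=u'\nu_k(z),\\
sv\,\nu_l(z)-\bar u\,\bar t^{\,k+1}\,\bar t^{\,l}\,\nu_l(z)&=v'\nu_l(z).
\end{aligned}$$
Thus $F(p)=q$. By (3) and (5), the first two blocks of $G(q)$ are
$$\begin{aligned}
\delta^{-1}\bigl[\bar s u'\,\nu_{k+1}(z)-\overline{v'}\,\bar t^{\,l}\,\bar t^{\,k+1}\,\nu_{k+1}(z)\bigr]&=u\,\nu_{k+1}(z),\\
\delta^{-1}\bigl[\bar s v'\,\nu_{l+1}(z)+\overline{u'}\,\bar t^{\,k}\,\bar t^{\,l+1}\,\nu_{l+1}(z)\bigr]&=v\,\nu_{l+1}(z).
\end{aligned}$$
Thus $G(q)=p$. ∎

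**Proof of Theorem A.** The first assertion is Lemma 1. After permuting blocks, Proposition 3 says that adding 1 to any two entries of $a$ gives an equivalent cone. Do this for the pairs of positions
$$(1,2),\ (2,3),\ \dots,\ (n-1,n),\ (n,1).$$
Each position occurs twice, so $C_{k,n}\sim C_{k+2,n}$. This settles the case of odd $n$.

If $n$ is even, the pairs $(1,2),(3,4),\dots,(n-1,n)$ give $C_{k,n}\sim C_{k+1,n}$, so all the cones are equivalent.

These equivalences and their inverses are compositions of permutations of blocks with the maps (2) and (3), so they have the stated form. ∎

**Example.** The cone $C(2,2)\subset\mathbb C^6$ has degree 4, and $C(1,1)\subset\mathbb C^4$ is a quadric. An equivalence between them is
$$(x_0,x_1,x_2;\ y_0,y_1,y_2)\longmapsto(x_0+\sigma\bar y_2,\ \ x_1+\tau\bar y_2;\ \ y_0-\sigma\bar x_2,\ \ y_1-\tau\bar x_2).$$

**Where the formula comes from.** Deleting $x_{k+1}$ and $y_{l+1}$ is a linear projection $C(b)\to C(a)$. It multiplies $(u,v)$ by $s$, so it fails to be injective over $s=0$. Formula (4) instead multiplies the quaternion $u+v\mathbf j$ on the left by $s-\bar t^{\,m}\mathbf j$, which never vanishes on $S^3$. The exponent $m$ is chosen so that the result depends only on the point $p$ and not on its parameters.

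## 4. Two complements

### Examples in a fixed ambient space

The usual generic projection recovers [3, Corollary 3.2].

**Corollary 4.** *For every $d\ge3$ there are infinitely many mutually equivalent $d$-dimensional algebraic cones in $\mathbb C^{2d}$ with isolated singularities and pairwise different multiplicities at $0$.*

*Proof.* Let $C=C_{k,d-1}\subset\mathbb C^N$, with $k$ odd and so large that $N>2d$. The Zariski closure $D$ of $\{p-q:p,q\in C\}$ is a cone of dimension at most $2d$. Hence a generic linear map $\Lambda:\mathbb C^N\to\mathbb C^{2d}$ satisfies $\ker\Lambda\cap D=\{0\}$. By compactness of the unit sphere of $D$, there is $c>0$ with $\|\Lambda v\|\ge c\|v\|$ for all $v\in D$.

So $\Lambda|_C$ is bi-Lipschitz onto its image. In particular it is an injective immersion on $C\setminus\{0\}$, and it induces an embedding of $X_{k,d-1}$ in $\mathbb P^{2d-1}$. Hyperplane sections pull back to hyperplane sections, so the degree is unchanged. Thus $\Lambda(C)$ is an algebraic cone equivalent to $C$, smooth away from $0$, and of multiplicity $k(d-1)$. Now apply Theorem A. ∎

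### The parity condition is sharp

This is the only place where we use algebraic topology. We need the following consequence of Wu's formula [8, Theorem 11.14]: a homotopy equivalence between closed smooth manifolds preserves their Stiefel–Whitney classes.

**Proposition 5.** *For $n\ge2$, the following conditions are equivalent:*

1. *$C_{k,n}\sim C_{l,n}$;*
2. *$C_{k,n}$ and $C_{l,n}$ are homeomorphic;*
3. *$kn\equiv ln\pmod2$.*

*Proof.* By Theorem A, it remains to show that condition 2 implies condition 3. We use coefficients in $\mathbb Z/2$.

Let $L$ be the intersection of $C=C_{k,n}$ with the unit sphere. For $a=(k,\dots,k)$, the subspaces $P_a(\{z\}\times\mathbb C^n)$ are the fibres of the bundle $\mathcal E=\mathcal O(-k)^{\oplus n}$ over $\mathbb P^1$. By (1), a nonzero point of $C$ determines $[z]$ smoothly. So $L$ is the unit sphere bundle $\pi:L\to\mathbb P^1$ of $\mathcal E$.

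The fibre $S^{2n-1}$ is 2-connected, so $\pi^*:H^2(\mathbb P^1)\to H^2(L)$ is an isomorphism. Moreover,
$$TL\oplus\mathbb R\cong\pi^*(T\mathbb P^1\oplus\mathcal E),$$
and the complex bundle $T\mathbb P^1\oplus\mathcal E$ has degree $2-kn$. For a complex bundle, $w_2$ is the reduction of $c_1$ modulo 2. Therefore $w_2(L)=0$ if and only if $kn$ is even.

The local homology group $H_3(C,C\setminus\{p\})$ is $H_2(L)\neq0$ at $p=0$. It vanishes at all other points, where $C$ is a manifold of real dimension at least 6. Hence a homeomorphism $C_{k,n}\to C_{l,n}$ sends vertex to vertex. The punctured cones deformation retract onto their links, so the links are homotopy equivalent. Comparing $w_2$ gives condition 3. ∎
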